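\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=4cm,vmargin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ann}{\mathbb{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Cal}{Cal}

\begin{document}

\title{Disk translations in an annulus via commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Hamiltonian diffeomorphisms of an annulus of area $1$ that carry a disk of
area $A>1/2$ around the annulus $n$ times and back onto itself. By a theorem of
M.~Khanevsky, the infimum of their Hofer norms lies between $\frac{2A-1}{2}|n|$ and
$(2A-1)|n|+1$. We give a short proof in which each bound comes from one commutator.
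It uses neither quasimorphisms nor mapping class groups, and it raises the lower bound
to $(2A-1)|n|$, which has the optimal slope.
\end{abstract}

\maketitle

\section{Introduction and results}

Write $S^1=\RR/\ZZ$, and give $\Ann=S^1\times(0,1)$ the coordinates $(\theta,h)$ and the
area form $\omega=\dd\theta\wedge\dd h$. Fix a smoothly embedded closed disk
$\cD\subset\Ann$ with boundary $L$ and area $A>1/2$. The group $\Ham(\Ann)$ consists of
the time-$1$ maps of compactly supported Hamiltonians. Our sign convention is
$\iota_{X_H}\omega=\dd H$.

Suppose that $\phi\in\Ham(\Ann)$ maps $\cD$ onto itself. The lift of $\phi$ to
$\RR\times(0,1)$ that is the identity near the boundary shifts every lift of $\cD$ by the
same integer $n$, called the \emph{translation number}. Equivalently, let $\phi_t$ be a
Hamiltonian isotopy from the identity to $\phi$. Then the trajectory $\{\phi_t(p)\}$ of any
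$p\in\cD$, closed up by an arc in $\cD$, winds $n$ times around $\Ann$. The set of all such
$\phi$ with translation number $n$ is denoted by $S_n$.

Hofer's norm is
\[
  \|\phi\|=\inf_H\int_0^1(\max H_t-\min H_t)\,\dd t ,
\]
where $H$ ranges over the compactly supported Hamiltonians with time-$1$ map $\phi$.
It satisfies the triangle inequality and is invariant under inversion and conjugation.

\begin{thm}\label{T:main}
For every $n\in\ZZ$,
\[
  (2A-1)\,|n|\;\le\;\inf_{\phi\in S_n}\|\phi\|\;\le\;(2A-1)\,|n|+2(1-A).
\]
\end{thm}

Since $2(1-A)<1$, this contains Khanevsky's estimate \cite[Theorem 1]{Kh1},
\[
  \tfrac{2A-1}{2}\,|n|\;\le\;\inf_{\phi\in S_n}\|\phi\|\;<\;(2A-1)\,|n|+1 ,
\]
and shows that the growth rate is exactly $2A-1$.

The problem is Question 5 of F.~Le Roux \cite{LR}. Rotating an essential subannulus $n$
times costs energy proportional to $|n|$, whereas a displaceable disk can be carried around
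at bounded cost. Le Roux asked which behavior occurs for a non-displaceable disk.

Khanevsky's lower bound, presented again in \cite{Kh2}, uses two embeddings of $\Ann$ into
a sphere of area $2A$ and the difference of the two pullbacks of the Entov--Polterovich
quasimorphism \cite{EP}. Most of the work lies in evaluating this difference on $S_n$. That
step relies on the Reeb graph formula of \cite{EP}, the $C^0$-continuity theorem of
\cite{EPP}, the mapping class group of a pair of pants, and Banyaga's theorem on flux
\cite{Ba}. Morabito \cite{Mo} and Morabito--Trifa \cite{MT} later obtained analogous bounds
for braids from link Floer homology.

We keep Khanevsky's idea of placing the annulus in different positions in a sphere of area
$2A$, but we slide it from one position to another and differentiate. The commutator of
$\phi$ with the sliding flow then has an explicit Hamiltonian, which has mean zero and equals
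$n$ on an equator. Polterovich's 1998 estimate for such Hamiltonians \cite{Po} finishes the
proof. It takes the place of all the tools listed above and is our only non-elementary
input. Unlike \cite{Kh1}, the argument does not extend the translation number to a
quasimorphism.

The upper bound, including the term $2(1-A)$, is implicit in \cite[Section 3]{Kh1}. There
the disk is pushed upwards through a spiral, a middle band is rotated, and the disk is pushed
back. We replace this construction by one formula, using the commutator estimate familiar
from Eliashberg and Polterovich \cite{ElP}.

\medskip

Section~\ref{S:low} proves the left inequality of Theorem~\ref{T:main} and
Section~\ref{S:up} the right one. In both, as in \cite{Kh1}, we choose the shape of $\cD$
freely. This is allowed because any two disks of equal area are related by a compactly
supported symplectomorphism of $\Ann$ (by the disk theorem and Moser's argument), and
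conjugation by such a map preserves Hofer's norm and translation numbers.

\section{Lower bound}\label{S:low}

An \emph{equator} of a symplectic sphere is a smooth simple closed curve that divides it into
two parts of equal area. A Hamiltonian $F$ is \emph{normalized} if $\int F_t\,\omega=0$ for
all $t$.

\begin{thm}[Polterovich {\cite[Theorem 1.A]{Po}}]\label{T:Pol}
Let $F,K:S^2\times[0,1]\to\RR$ be normalized Hamiltonians with the same time-$1$ map. If $F$
equals a constant $c>0$ on a fixed equator at all times, then
\[
  \int_0^1\max|K_t|\,\dd t\;\ge\;c .
\]
\end{thm}

In \cite{Po} the Hamiltonians are $1$-periodic in time. This is no
restriction.\footnote{Reparametrize time so that $K$ vanishes near $t=0,1$; the integral does
not change. Write the flow of $F$ as $e_t\circ r_t$, where $e_t$ is the flow of an autonomous
normalized function equal to $c$ on the equator. Then $e_t$ preserves the equator, and the
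normalized Hamiltonian of $r_t$ vanishes on it. Reparametrizing $r_t$ alone in the same way
makes $F$ periodic and keeps it equal to $c$ on the equator.}

\medskip

Let $\phi\in S_n$. The case $n=0$ is trivial and $\phi^{-1}\in S_{-n}$, so assume $n>0$. Let
$H$ be any compactly supported Hamiltonian whose flow $\phi_t$ ends at $\phi$. Extend $H$ by
zero and $\phi_t$ by the identity to $S^1\times\RR$. Put $a=2A-1$.

We may take $\cD$ disjoint from the segment $\{\theta=0\}$. Choose a smooth function $b\ge0$
on $S^1$ with $\int b\,\dd\theta=1$, supported so close to $0$ that $b(\theta)$ vanishes on a
neighborhood of $\cD$. The maps
\[
  \sigma_s(\theta,h)=(\theta,\;h+s\,b(\theta))
\]
form an area-preserving flow on $S^1\times\RR$ that fixes this neighborhood pointwise. Its
vector field $Y=b(\theta)\,\partial_h$ satisfies $\iota_Y\omega=-\beta$, where
$\beta=b(\theta)\,\dd\theta$.

For $0\le s\le a$ the annulus $\sigma_s(\Ann)$ lies in
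\[
  Z=\{0<h<w(\theta)\},\qquad w=1+a\,b .
\]
Since $\int w\,\dd\theta=2A$, the map
$(\theta,h)\mapsto\bigl(\frac1{2A}\int_0^\theta w,\ 2Ah/w(\theta)\bigr)$ is a
symplectomorphism from $Z$ onto $S^1\times(0,2A)$. Hence $Z$ is the complement of two points
in a sphere $S^2$ of area $2A$, and \emph{$L$ is an equator of this sphere}. Hamiltonians with
compact support in $Z$ extend by zero to $S^2$.

As is standard in the theory of flux, we integrate $\beta$ along trajectories:
\[
  G(p)=\int_{\{\phi_t(p)\}}\beta
      =\int_0^1\bigl(b\,\partial_hH_t\bigr)(\phi_t(p))\,\dd t .
\]
This function has compact support in $\Ann$.

\begin{lem}\label{L:G}
We have $G=n$ on $\cD$, $\ \int G\,\omega=0$, and $\dd G=\phi^*\beta-\beta$.
\end{lem}

\begin{proof}
The form $\beta$ is closed, has period $1$ and vanishes on $\cD$. So for $p\in\cD$ the number
$G(p)$ is the winding number of the closed-up trajectory, which is $n$. Next, $\phi_t$
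preserves $\omega$, and $b(\theta)\,\partial_hH_t$ integrates to zero along each vertical
line. This gives the second claim. For the third, integrate Cartan's formula
$\frac{\dd}{\dd t}\phi_t^*\beta=\dd\bigl(\beta(X_{H_t})\circ\phi_t\bigr)$ over $[0,1]$.
\end{proof}

Now consider the commutator
\[
  f=\sigma_a\,\phi^{-1}\sigma_a^{-1}\phi .
\]
We join it to the identity in two ways, first by varying $\sigma$ and then by varying $\phi$.

The path $s\mapsto\sigma_s\circ(\phi^{-1}\sigma_{-s}\,\phi)$ is the composition of the flows
of $Y$ and $-\phi^*Y$, so its vector field is $(\sigma_s)_*(Y-\phi^*Y)$. By Lemma~\ref{L:G},
\[
  \iota_{Y-\phi^*Y}\,\omega=\phi^*\beta-\beta=\dd G .
\]
Thus the path is generated by $G\circ\sigma_s^{-1}$. Setting $s=at$, we see that $f$ is the
time-$1$ map of
\[
  F_t=a\,G\circ\sigma_{at}^{-1}.
\]
This Hamiltonian has compact support in $Z$. By Lemma~\ref{L:G} it is normalized and equals
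$an$ on $L$.

The path $t\mapsto u_t\circ\phi_t$, where $u_t=\sigma_a\phi_t^{-1}\sigma_a^{-1}$, also ends at
$f$. By the usual formulas for inverses and products of Hamiltonian flows, it is generated by
\[
  K_t=H_t\circ u_t^{-1}-H_t\circ\phi_t\circ\sigma_a^{-1}.
\]
Both terms have compact support in $\Ann\cup\sigma_a(\Ann)\subset Z$, and each is $H_t$
composed with an area-preserving map. Hence $K$ is normalized and
$|K_t|\le\max H_t-\min H_t$.

Theorem~\ref{T:Pol} now gives
\[
  (2A-1)\,n\;\le\;\int_0^1\max|K_t|\,\dd t\;\le\;\int_0^1(\max H_t-\min H_t)\,\dd t .
\]
Taking the infimum over $H$ proves the lower bound. \qed

\begin{rem}
To recover the original constant, one can replace Theorem~\ref{T:Pol} by just two of the
properties of the quasimorphism $\Cal_{S^2}$ quoted in \cite{Kh1}. The function $F-an$
vanishes near $\cD$, so it is supported in a displaceable disk, and the Calabi property gives
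$\Cal_{S^2}(f)=-2A\cdot an$. The Lipschitz property $|\Cal_{S^2}(f)|\le2A\|f\|_{S^2}$ then
yields $an\le\|f\|_{S^2}\le2\|\phi\|$. So the simplification is due to the commutator and does
not depend on a stronger input.
\end{rem}

\section{Upper bound}\label{S:up}

Fix $n\in\ZZ$ and $0<\varepsilon<(1-A)/3$, and set
\[
  d=1-A-3\varepsilon,\qquad I=[\varepsilon,\,A+2\varepsilon],\qquad
  J=I+d=[1-A-2\varepsilon,\,1-\varepsilon].
\]
Identify $S^1\setminus\{0\}$ with $(0,1)$. The rectangle $(0,1)\times I$ has area greater than
$A$, so we may assume that it contains $\cD$.

The function $-d\cdot\theta$ generates upward translation at speed $d$. Multiply it by a
cutoff with values in $[0,1]$ that has compact support in $(0,1)\times(0,1)$ and equals $1$
near the region swept out by $\cD$ in unit time. The time-$1$ map $g\in\Ham(\Ann)$ of the
resulting function satisfies
\[
  g(\cD)\subset S^1\times J,\qquad \|g\|\le d<1-A .
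\]

The interval $I\cap J$ has length $2A-1+4\varepsilon$. Cutting off a linear function, we
obtain $u\in C_c^\infty(0,1)$ with
\[
  u'=1\ \text{ near } I\cap J,\qquad 0\le u\le 2A-1+5\varepsilon .
\]
Then choose $v\in C_c^\infty(0,1)$ with
\[
  v'=1-u'\ \text{ on } I,\qquad v'=0\ \text{ on } J .
\]
This is possible because the two prescriptions agree near $I\cap J$. Let $U^t$ and $V^t$ be the
Hamiltonian flows of $u(h)$ and $v(h)$. They rotate the circle at height $h$ by $tu'(h)$ and
$tv'(h)$, respectively. Define
\[
  \psi_t=U^{nt}\,V^{nt}\,g^{-1}\,V^{-nt}\,g ,\qquad t\in[0,1].
\]
This is a Hamiltonian isotopy starting at the identity.

Let $p=(\theta,h)\in\cD$. The flow $V^t$ fixes $g(p)\in S^1\times J$, and $u'(h)+v'(h)=1$.
Therefore
\[
  \psi_t(p)=U^{nt}V^{nt}(p)=(\theta+nt,\,h),
\]
so $\psi_1\in S_n$. By the triangle inequality and conjugation invariance,
\[
  \|\psi_1\|\le\|U^n\|+\|V^ng^{-1}V^{-n}\|+\|g\|
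  \le(2A-1+5\varepsilon)\,|n|+2(1-A).
\]
The infimum over $S_n$ depends only on $A$ and $n$, so we may let $\varepsilon\to0$. This
completes the proof of Theorem~\ref{T:main}. \qed

\end{document}
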